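# Physically acceptable anisotropic polytropes with vanishing complexity factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study static spherical polytropes whose complexity factor, in the sense of Herrera, vanishes identically. For every polytropic index and central density, we prove that there is exactly one bounded regular solution if the surface density is positive, and none if it is zero. All these solutions can be reached by 2-step gravitational decoupling. Under explicit conditions on the equation of state, we prove that they satisfy the seven usual acceptability conditions whenever $M/R\le 11/30$. For every index there are polytropes that cover this whole range. The squared radial sound speed at the centre must exceed $1/5$, and this threshold is sharp.

## 1 Introduction

Polytropes are among the oldest models of stellar matter, both in Newtonian gravity [1] and in general relativity [2]. Their relativistic anisotropic version was formulated in [3]. Here we consider the generalized equation of state [4, 5]

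$$P_r=K\rho^{1+1/n}+G\rho+D, \tag{1}$$

where $P_r$ is the radial pressure, $\rho$ the energy density, $n>0$ the polytropic index, and $K,G,D$ are constants.

When the pressure is anisotropic, (1) does not close Einstein's equations. Herrera [6] proposed closing them by setting to zero his complexity factor $Y_{TF}$, and wrote down the corresponding Lane–Emden system. Such systems have been integrated numerically for selected parameters [7, 8]. Exact solutions with $Y_{TF}=0$ are also known [9–11], but they start from a chosen metric function instead of a chosen equation of state. Numerical studies indicate that the tangential pressure can behave badly as the complexity is lowered [12, 13]. We know of no theorem that decides which polytropes admit a bounded and acceptable configuration of zero complexity.

Another way to close the system is gravitational decoupling (GD) [14] and its 2-step version [15]. Las Heras and León [16] used it to generate solutions obeying (1) from a seed metric (see also [17]). Their model, built on Tolman IV, has three limitations. Its complexity is an output of the construction and is nonzero in the cases they study. Its compactness is restricted to $M/R<1/3$. Most of its acceptability conditions are checked by sampling the parameters.

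In this work we remove these limitations. For every $n>0$ we obtain polytropes with $Y_{TF}\equiv0$ and any compactness up to $11/30\simeq0.3667$, and we prove that they meet all the acceptability conditions used in [16]. This compactness also exceeds the maximum $0.36364$ found numerically for causal perfect fluids [18]. Leaving aside the condition on $dM/d\rho_c$, we reach $M/R=3/8$. We also find two sharp obstructions, one on the surface density and one on the central sound speed.

Section 2 contains the field equations and the two obstructions. Section 3 shows that the 2-step GD reaches every regular polytrope. The solutions are constructed in Section 4, and their acceptability is proved in Section 5. Section 6 collects the results, Section 7 treats polytropes defined through the baryonic density, and Section 8 concludes.

## 2 Basic equations

### 2.1 The Einstein equations

We write the interior metric as

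$$ds^2=e^{\nu}dt^2-\frac{dr^2}{\mu}-r^2d\Omega^2,\qquad \mu=1-\frac{2m}{r}=1-8\pi r^2u,$$

so that $3u$ is the mean density inside the radius $r$. Let $P_t$ be the tangential pressure, $\Delta=P_t-P_r$ and $w=P_r+u$. A prime denotes $d/dr$ and a dot denotes $r\,d/dr$. Einstein's equations are equivalent to

$$\dot u=\rho-3u,\qquad \dot\nu=\frac{8\pi r^2w}{\mu},\qquad \dot P_r=-\frac{\dot\nu}{2}(\rho+P_r)+2\Delta. \tag{2}$$

A solution is *regular* if $m(0)=0$ and $\rho,P_r,P_t$ are smooth functions of $r^2$. Matching to the Schwarzschild exterior at $r=R$ requires

$$P_r(R)=0,\qquad e^{\nu(R)}=\mu(R)=1-2y,\qquad y=M/R. \tag{3}$$

The subscripts $c$ and $\Sigma$ denote values at the centre and at the surface, and $P_c=P_r(0)$.

We work with a general equation of state $P_r=P(\rho)$, real analytic near $[\rho_\Sigma,\rho_c]$, such that

$$0<\rho_\Sigma<\rho_c,\qquad P(\rho_\Sigma)=0,\qquad v:=dP/d\rho>0. \tag{4}$$

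This includes (1) when $D<0$ and $K,G\ge0$ are not both zero. The squared tangential sound speed is $v_t=P_t'/\rho'$.

### 2.2 Complexity factor

The complexity factor of [6] is

$$Y_{TF}=-8\pi\Delta-\frac{4\pi}{r^3}\int_0^r\bar r^3\rho'\,d\bar r=4\pi(3u-\rho-2\Delta). \tag{5}$$

Its vanishing restricts both the surface and the centre.

Suppose that $Y_{TF}=0$, that $P_r>0$ inside, and that (3) holds with $0<y<1/2$. Then $\dot P_r(R)\le0$, and (2) gives, for any equation of state,

$$\rho_\Sigma\ \ge\ \frac{3M}{4\pi R^3}\,\frac{1-2y}{1-y}\ >0. \tag{6}$$

Thus *no bounded sphere of zero complexity has vanishing surface density*. This excludes the standard polytrope $G=D=0$. In particular, the bounded profiles reported numerically for that case in [8] are incompatible with (2) and (5).

Now take any regular solution, of any complexity, that satisfies (4) and conditions 2 and 4 of Appendix A. Write $\rho=\rho_c-\rho_1r^2+O(r^4)$. To leading order, $3u-\rho=\frac25\rho_1r^2$ and $\Delta=(v_c-v_{tc})\rho_1r^2$. Equations (2) and (5) give

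$$2(2v_c-v_{tc})\rho_1=4\pi(\rho_c+P_c)w_c,\qquad Y_{TF}=8\pi\rho_1\left(\tfrac15-v_c+v_{tc}\right)r^2+O(r^4).$$

Since $\rho_1\ge0$ and $v_{tc}>0$, we obtain

$$\lim_{r\to0}\frac{Y_{TF}}{r^2}>\frac{8\pi^2(1-5v_c)}{15v_c}(\rho_c+P_c)(\rho_c+3P_c)\ge0\qquad\text{if } v_c\le\tfrac15. \tag{7}$$

Hence *an acceptable sphere of zero complexity must have $v_c>1/5$*.

## 3 The 2-step GD

The construction of [16] starts from a seed with metric functions $(\xi,\mu_0)$ and sets $\mu=\mu_0+f$ and $\nu=\xi+h$, where we have absorbed the coupling constants. The first step cancels the radial pressure of the seed, and the second imposes the equation of state:

$$f=\frac1{1+r\xi'}-\mu_0,\qquad h'=\frac{8\pi rP(\rho)}{\mu}. \tag{8}$$

For Tolman IV this gives $\mu=(A^2+r^2)/(A^2+3r^2)>1/3$, which is the origin of the restriction $y<1/3$.

Conversely, given a regular solution obeying (4), define $\xi$ by $\xi'=8\pi ru/\mu$. Then $1+r\xi'=1/\mu$, and by (2) the deformations (8) return the given solution for any $\mu_0$.

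The seed can even be taken isotropic, as in Lake's algorithm [19]. With $x=r^2$, $N=e^{\xi/2}$ and $\mu_0=1-x\omega$, isotropy reads

$$(N+2xN_x)\,\omega_x+(2N_x+4xN_{xx})\,\omega=4N_{xx}.$$

The leading coefficient is positive, so this linear equation is solvable on $[0,R^2]$. Subtracting a large multiple of a positive homogeneous solution makes $\mu_0>0$.

The 2-step GD therefore reaches every regular polytrope. We may impose $Y_{TF}=0$ on the final solution and read off the seed afterwards.

## 4 Polytropic models with vanishing complexity

Setting $2\Delta=3u-\rho$ in (2), we find

$$\dot u=\rho-3u,\qquad \dot w=-\frac{4\pi r^2(\rho+P_r)\,w}{1-8\pi r^2u},\qquad P_r=w-u,\quad\rho=P^{-1}(w-u). \tag{9}$$

We treat the singular point $r=0$ as Rendall and Schmidt [20] did for perfect fluids. Put $x=r^2$, $u=\rho_c/3+xU_1$ and $w=w_c+xU_2$. For $U=(U_1,U_2)$, the system becomes

$$xU_x+\mathsf NU=g+x\,\mathcal G(x,U),\qquad \mathsf N=\begin{pmatrix}\frac52+\frac1{2v_c}&-\frac1{2v_c}\\[2pt]0&1\end{pmatrix},$$

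where $g=(0,-2\pi(\rho_c+P_c)w_c)$ and $\mathcal G$ is analytic. The eigenvalues of $\mathsf N$ are positive, so the bounded solutions are those of

$$U(x)=\mathsf N^{-1}g+x\int_0^1\tau^{\mathsf N}\,\mathcal G(\tau x,U(\tau x))\,d\tau .$$

For small real or complex $x$, the right side is a contraction of the unit ball about $\mathsf N^{-1}g$ in the supremum norm, locally uniformly in $\rho_c$. There is therefore a unique regular solution near the centre. It is a convergent power series in $r^2$, and it depends smoothly on $\rho_c$. Its first terms are

$$\rho=\rho_c-\rho_1r^2+O(r^4),\qquad \Delta=\frac{\rho_1}{5}r^2+O(r^4),\qquad \rho_1=\frac{10\pi(\rho_c+P_c)w_c}{1+5v_c}. \tag{10}$$

Let $[0,R)$ be the largest interval on which the solution exists with $\mu>0$ and $\rho_\Sigma<\rho\le\rho_c$. We have $2\dot\Delta=-6\Delta-\dot\rho$. At a first zero of $\Delta$ with $r>0$, (2) would give $\dot\rho<0$ and hence $\dot\Delta>0$, which is impossible. So $\Delta>0$, $u$ is strictly decreasing, and $\rho<3u<\rho_c$ for $r>0$.

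Equations (2) and (9) imply that $e^{\nu/2}w/\sqrt\mu$ is constant and that

$$(\sqrt\mu/w)'=4\pi r/\sqrt\mu .$$

This is the known first integral of $Y_{TF}=0$ [10]. Following Buchdahl [21], we integrate it using the monotonicity of $u$, and then use $u\le w$:

$$\frac{\sqrt\mu}{w}-\frac1{w_c}\ge\int_0^r\frac{4\pi\bar r\,d\bar r}{\sqrt{1-8\pi\bar r^2u(r)}}=\frac{1-\sqrt\mu}{2u}\ge\frac{1-\sqrt\mu}{2w}.$$

Since $3w>\rho_\Sigma$, it follows that

$$3\sqrt\mu\ \ge\ 1+\frac{2\rho_\Sigma}{\rho_c+3P_c}. \tag{11}$$

Thus $\mu>1/9$, and $3u>\rho_\Sigma$ gives $R^2\le1/(3\pi\rho_\Sigma)$. The monotone functions $u$ and $w$ have limits at $R$, where (9) is nonsingular. By maximality, $P_r(R)=0$. The first-zero argument above also gives $\Delta(R)>0$. Finally, (3) fixes

$$e^{\nu}=\mu\left(\frac{M}{4\pi R^3w}\right)^2. \tag{12}$$

We conclude that *for every equation of state and central density satisfying (4), there is exactly one regular sphere with $Y_{TF}\equiv0$, and its radius is finite*. It satisfies conditions 1 and 5 of Appendix A. By (11), $y\to0$ as $\rho_c\to\rho_\Sigma$.

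## 5 Physical acceptability

Throughout this section we assume $v<1$ on $[\rho_\Sigma,\rho_c]$. In particular $P_r<\rho$.

### 5.1 Dimensionless variables

As in the dynamical systems approach to perfect fluids [22], we use scale-free variables. With $X=4\pi r^2/\mu$, let

$$a=Xw=\frac{\dot\nu}2,\qquad b=X(\rho+P_r),\qquad p=XP_r,\qquad \sigma=\frac{2\Delta}{\rho+P_r},$$

$$s=a-\sigma=-\frac{\dot P_r}{\rho+P_r},\qquad k=\frac s\sigma,\qquad \zeta=\frac kv,\qquad \ell=3a-2p .$$

On $(0,R]$ the functions $a,b,\sigma$ are positive. By (10), $k\to5v_c$ at the centre. At the surface $a=y/(1-2y)$, so $y=11/30$ and $y=3/8$ correspond to $a_\Sigma=11/8$ and $a_\Sigma=3/2$.

The condition $Y_{TF}=0$ gives

$$\ell=b(1+\sigma),\qquad bs=b(1+a)-\ell,\qquad 3a-b=2XP_t>0. \tag{13}$$

Using $\dot X=X(2+2b-2a)$ and $\dot w=-bw$, we find

$$\dot a=a(2+b-2a),\qquad \dot b=b\left[2+2b-2a-\left(1+\tfrac1v\right)s\right], \tag{14}$$

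$$\dot p=p(2+2b-2a)-bs,\qquad \dot\sigma=-3\sigma+\frac sv+\left(1+\tfrac1v\right)s\sigma. \tag{15}$$

Since $1+k=a/\sigma$, these imply

$$\frac{\dot k}{1+k}=5-\zeta-\sigma(\zeta-1)-(3a-b). \tag{16}$$

Finally, $2\dot\Delta=-6\Delta-\dot\rho$ gives

$$v_t=v-\frac12+\frac{3v}{2k}. \tag{17}$$

In particular $v_{tc}=v_c-1/5$.

### 5.2 Monotonicity of the density

At a zero of $k$ we have $\sigma=a$, and (16) gives $\dot k=5+b-2a$. Hence $k$ and $s$ stay positive as long as $a$ has not exceeded $3/2$.

We claim that $\dot a>0$ at every point of $(0,R]$ where $a\le3/2$. For $a\le1$ this is clear from (14). Suppose that $a$ reaches $1$ at $r_1$, so that $a\ge1$ on $[r_1,R]$. From $2p<b$ and (13),

$$s<2+a-3a/b .$$

At $r_1$ we have $s>0$, and so $b>1$. At a later point with $b=1$ we would have $s<2-2a\le0$, and then

$$\dot b>4-2a+2(2a-2)=2a>0 .$$

Thus $b>1$ on $[r_1,R]$, and the claim follows from (14).

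Once $a$ exceeds $3/2$, it therefore cannot return. Consequently,

$$y\le\tfrac38\quad\Longrightarrow\quad \dot a>0,\quad s>0,\quad\rho'<0,\quad P_r'<0\quad\text{on }(0,R]. \tag{18}$$

It also follows that $\min(y,3/8)$ is continuous in $\rho_c$. If $y\le3/8$, the zero of $P_r$ is simple, so $R$ and $M$ depend smoothly on $\rho_c$. If $y>3/8$, then $a>3/2$ at an interior point, and this persists for nearby central densities.

From now on we assume $y\le3/8$. We need a bound on the pressure. Let $S=p+\frac49a^2$. Where $S=1$, equations (13)–(15) give

$$\dot S=\ell+(1-a)\left(2+\tfrac89a^2+b\right),\qquad \ell=3a-2+\tfrac89a^2 .$$

Since $\ell>b>0$, this is positive for $a\le1$. For $1<a\le3/2$, the same inequality gives

$$\dot S>1-3(a-1)^2+\tfrac89a^2(3-2a)>0 .$$

So $S$ can cross the value $1$ only upwards. As $S(R)\le1$, we obtain

$$p\le1-\tfrac49a^2\qquad\text{on }[0,R]. \tag{19}$$

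### 5.3 The tangential sound speed

In this subsection and the next we assume that the equation of state is convex, $dv/d\rho\ge0$. Then $v$ does not increase outwards, and $P_r\le v(\rho-\rho_\Sigma)$.

**Upper bound.** By (17), $v_t<1$ is equivalent to

$$k>k_0:=\frac{3v}{3-2v}. \tag{20}$$

This holds at the centre, and $\dot k_0\le0$. It is therefore enough to show that $\dot k>0$ wherever $k=k_0$.

At such a point $\zeta=1+2k/3$ and $k<3$, so $a/4<\sigma<a$. Substituting $k=a/\sigma-1$ and $b=\ell/(1+\sigma)$ in (16), we get

$$\frac{(1+\sigma)\dot k}{1+k}=\frac{14}3-\frac{4a}3-\frac{2a}{3\sigma}+\frac{16-11a}3\,\sigma+\frac23\sigma^2-2p .$$

For $0<\sigma\le a\le3/2$, the derivative of the right side with respect to $\sigma$ is at least $\frac49-\frac16>0$. The right side therefore exceeds its value at $\sigma=a/4$. By (19), that value satisfies

$$2-\tfrac78a^2-2p\ \ge\ \left(\tfrac89-\tfrac78\right)a^2>0 .$$

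This proves $v_t<1$.

It follows that $\rho-P_t$ decreases outwards. Its surface value is $\rho_\Sigma(1-\sigma_\Sigma/2)$, which is positive because $\sigma<a\le3/2$. Hence $P_t<\rho$, and the dominant energy condition holds.

**Lower bound.** By (17), $v_t>0$ is equivalent to

$$(1-2v)(1+k)<1+v. \tag{21}$$

This is automatic where $v\ge1/2$.

At a point $r>0$ with $k\ge5v_c$ we have $\zeta\ge5$, and (16) gives $\dot k<0$. If such a point $r_2$ existed, the maximum of $k$ on $[0,r_2]$ would be attained in $(0,r_2]$, because $k(0)=5v_c$. There we would have $\dot k\ge0$, a contradiction. Hence

$$k<5v_c\qquad\text{on }(0,R]. \tag{22}$$

This proves (21) under the condition

$$v_\Sigma>\frac{5v_c}{3+10v_c}. \tag{A}$$

Condition (A) holds whenever $v_\Sigma\ge5/13$. Since $v_\Sigma\le v_c$, it implies $v_\Sigma>1/5$.

When the sound speed varies slowly enough, (A) can be replaced by

$$v_\Sigma\ge\frac15,\qquad v_c>\frac15,\qquad \rho\,\frac{dv}{d\rho}\le v. \tag{B}$$

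To see this, let $J=(1+k)(5v)^{-4/5}$. By concavity, $2z^{4/5}\ge1+z$ for $1\le z\le5$. Thus $J(0)\le2$, and $J\ge2$ implies $\zeta\ge5$.

Condition (B) gives $-\dot v/v\le(1+P_r/\rho)\,s/v$. Using $s/v=\sigma\zeta$ and (16),

$$\frac{\dot J}{J}\le(5-\zeta)\left(1+\frac\sigma5\right)+\frac{4s}{5v}\frac{P_r}{\rho}-2XP_t .$$

By (22), $s<5a/6$. Since also $P_t>P_r$, $P_r\le v\rho$ and $v\ge1/5$,

$$2XP_t=\frac{6aP_t}{\rho+P_r+2P_t}>\frac{6a}{1+3v}\frac{P_r}{\rho}\ge\frac{2a}{3v}\frac{P_r}{\rho}\ge\frac{4s}{5v}\frac{P_r}{\rho}.$$

So $\dot J<0$ wherever $r>0$ and $J\ge2$. The argument used for (22) gives $J<2$ on $(0,R]$.

By concavity again, $1+k<2(5v)^{4/5}\le\frac25+8v$. Then (21) follows for $v<1/2$ from

$$1+v-(1-2v)\left(\tfrac25+8v\right)=\tfrac15(5v-1)(16v-3)\ge0 .$$

At the centre $v_{tc}=v_c-1/5>0$. Under either (A) or (B), we therefore have $0<v_t<1$ on $[0,R]$ and $P_t'<0$ on $(0,R]$.

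### 5.4 Density contrast and adiabatic index

Assume (A) or (B), so that $v\ge1/5$. Let $a_\Sigma\le a_*$ with $1\le a_*\le3/2$. By (13) and $0<P_t<\rho$, we have $a<b<3a$. Using $a$ as the variable of integration,

$$\ln\frac{w_c}{w_\Sigma}=\int_0^{a_\Sigma}\frac{b\,da}{a(2+b-2a)} .$$

The integrand increases with $b$ for $a<1$ and decreases with $b$ for $a>1$. Therefore

$$\ln\frac{w_c}{w_\Sigma}\le\int_0^1\frac{3\,da}{2+a}+\int_1^{a_*}\frac{da}{2-a}=\ln\frac{27}{8(2-a_*)} .$$

Moreover $3w_\Sigma=\rho_\Sigma(1+\sigma_\Sigma)$. By (20), $k>3/13$, and so $\sigma<13a/16$. Taking $a_*=11/8$ and $a_*=3/2$, we obtain

$$\frac{\rho_c+3P_c}{\rho_\Sigma}<\begin{cases}\frac{27}{5}\cdot\frac{271}{128}<12, & y\le\frac{11}{30},\\[4pt] \frac{27}{4}\cdot\frac{71}{32}<15, & y\le\frac38 .\end{cases} \tag{23}$$

By convexity, the adiabatic index satisfies

$$\Gamma=\frac{\rho+P_r}{P_r}\,v\ \ge\ v+\frac{\rho}{\rho-\rho_\Sigma}.$$

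Thus $\Gamma>4/3$ whenever $v_\Sigma\ge1/3$. For $y\le11/30$ this extra assumption is unnecessary. In that case (23) and $P_c\ge(\rho_c-\rho_\Sigma)/5$ give $\rho_c<8\rho_\Sigma$, so that $\Gamma>\frac15+\frac87>\frac43$.

### 5.5 The Harrison–Zeldovich–Novikov condition

Let $y\le11/30$, so that $a\le11/8$. Neither convexity nor (A) or (B) is needed here.

By (18), $P_r$ can be used as a radial coordinate. Let $\delta$ be the derivative with respect to $\rho_c$ at fixed $P_r$ and fixed equation of state. Then $\delta\rho=0$, and $dM/d\rho_c$ is the value of $\delta m$ at $P_r=0$. Put

$$W=\delta\ln w,\qquad \Lambda=\delta\ln a,\qquad \eta=\delta\ln r .$$

For any quantity $F$ we have $(\delta F)^{\displaystyle\cdot}=\delta\dot F+\dot F\dot\eta$. The identities

$$b=\frac{a(\rho+P_r)}{w},\qquad s=1+a-\frac{3w-2P_r}{\rho+P_r}$$

give $\delta b=b(\Lambda-W)$ and $\delta s=a(\Lambda-3W/b)$. Taking $F=P_r$, $\ln w$ and $\ln a$ in turn, we find the linear system

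$$\begin{aligned}\dot\eta&=-\frac as\left(\Lambda-\frac{3W}b\right),\\ \dot W&=-b(\Lambda-W)-b\dot\eta,\\ \dot\Lambda&=b(\Lambda-W)-2a\Lambda+(2+b-2a)\dot\eta .\end{aligned} \tag{24}$$

Define $Z=\ell\Lambda/W$ and $T=1+\sigma$. Equations (13)–(15) give $\dot\ell=2\ell(b-a)+b(2-a)$ and $b=\ell/T$. With these, (24) becomes

$$T\dot Z=Z^2-\ell^2+2\ell Z+(2-a)Z-4aTZ-\frac as(Z-3T)\big[\ell+Z+2(1-a)T\big]. \tag{25}$$

Near the centre we use $\delta F=(\partial F/\partial\rho_c)_r+\dot F\eta$ together with (10). This gives

$$\eta\sim\frac1{2\rho_1r^2},\qquad \Lambda\sim\frac1{\rho_1r^2},\qquad \delta w\to\left(v_c+\tfrac13\right)-\left(v_c+\tfrac15\right)=\tfrac2{15}.$$

Since $\ell\sim4\pi(\rho_c+P_c)r^2$, we have $W>0$ near the centre and $Z\to3(1+5v_c)>3$.

We shall show that

$$W>0\quad\text{and}\quad Z>Z_0:=3+3a-a^2\qquad\text{on }(0,R]. \tag{26}$$

Consider a first point where this fails. If $W=0$ there, then $\Lambda\ge0$ by continuity, and $\Lambda\ne0$ because (24) is linear and homogeneous in $(W,\Lambda)$. But then $\dot W=b\sigma\Lambda/s>0$, which is impossible.

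Otherwise $Z=Z_0$ at that point. We substitute in (25) the relations

$$T=1+a-s,\qquad Z_0-3T=3s-a^2,\qquad T\dot Z_0=a(3-2a)\big[\ell+2(1-a)T\big].$$

For $\mathcal F=T(\dot Z-\dot Z_0)$ and $Q=\ell+5+3a-3a^2>0$, the result is

$$\mathcal F=\frac{a^3Q}{s}+4a(6-a)s+\ell(6-\ell)+15-12a-31a^2+3a^4 .$$

The sum of the first two terms is at least $4a^2\sqrt{(6-a)Q}$. We distinguish two cases.

*Case $a\le1$.* Here $(6-a)Q\ge25$. Also $0\le2p<b<\ell$ gives $3a/2<\ell\le3$, so $\ell(6-\ell)\ge9a-\frac94a^2$. Hence

$$\mathcal F\ge15-3a-\tfrac{53}4a^2+3a^4\ge\tfrac74,$$

because this polynomial decreases on $[0,1]$.

*Case $1\le a\le11/8$.* By (19), $3a-2+\frac89a^2\le\ell\le3a$. Thus $|\ell-3|\le9/8$ and $\ell(6-\ell)>7$. Moreover,

$$(6-a)Q\ge(6-a)\left(3+6a-\tfrac{19}9a^2\right)>\left(\tfrac{23}4\right)^2,$$

because the cubic is concave on this interval and exceeds $33.5$ at both ends. Hence

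$$\mathcal F>22-12a-8a^2+3a^4 .$$

The derivative of this polynomial is convex and is negative at both ends of the interval. The polynomial therefore decreases, and its value at $11/8$ exceeds $1$.

In both cases $\dot Z>\dot Z_0$, which is impossible at a first point of contact. This proves (26).

At the surface $\ell=3a$, $y=a/(1+2a)$ and $w=y^3/(4\pi M^2)$. Therefore

$$\frac2M\frac{dM}{d\rho_c}=\frac{3\Lambda}{1+2a}-W=W\,\frac{Z-a-2a^2}{a(1+2a)}>W\,\frac{3+2a-3a^2}{a(1+2a)} .$$

For $0\le a\le11/8$ the last numerator is at least $5/64$. Hence $dM/d\rho_c>0$.

## 6 Results

Sections 4 and 5 prove the following statement.

**Theorem.** *For every equation of state and central density satisfying (4), there is a unique regular sphere with $Y_{TF}\equiv0$. It has finite radius and matches the Schwarzschild exterior. Suppose in addition that $v<1$ and $dv/d\rho\ge0$ on $[\rho_\Sigma,\rho_c]$, and that (A) or (B) holds.*

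1. *If $M/R\le11/30$, the sphere satisfies all seven conditions of Appendix A.*
2. *If $M/R\le3/8$, it satisfies conditions 1–5, and also condition 6 when $v_\Sigma\ge1/3$.*

These ranges are attained. Suppose that the hypotheses hold for all central densities up to the one with $\rho_c+3P_c=12\rho_\Sigma$. By (23), that last sphere has $y>11/30$. Since $\min(y,3/8)$ is continuous and tends to zero as $\rho_c\to\rho_\Sigma$, every $y\in(0,11/30]$ occurs. With $15$ in place of $12$, every $y\in(0,3/8]$ occurs.

We now apply this to (1) with $K,G\ge0$ and $D<0$. In this case

$$v=G+\left(1+\tfrac1n\right)K\rho^{1/n},\qquad \rho\,\frac{dv}{d\rho}=\frac{v-G}n\ge0 .$$

**Arbitrary index.** For any $n>0$, take $G=1/2$ and $K>0$ with $(1+1/n)K(7\rho_\Sigma)^{1/n}<1/2$. Then $v<1$ and (A) hold up to $\rho_c=7\rho_\Sigma$, where $\rho_c+3P_c\ge16\rho_\Sigma$. Every $y\le3/8$ is attained with conditions 1–6, and every $y\le11/30$ with all seven.

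**Index $n\ge1$.** For $K>0$, condition (B) reduces to $v_\Sigma\ge1/5$. Consider the spheres of one equation of state that have $v_c<1$ and $y\le11/30$. They are all acceptable if and only if $v_\Sigma\ge1/5$. Necessity follows from (7), by taking $\rho_c$ close to $\rho_\Sigma$.

The linear term is not needed here. An example lying exactly on the threshold is

$$P_r=\frac{n\rho_\Sigma}{5(n+1)}\left[\left(\frac\rho{\rho_\Sigma}\right)^{1+1/n}-1\right].$$

It reaches $v=1$ only at $\rho=5^n\rho_\Sigma$, where $\rho+3P_r\ge\frac{61}5\rho_\Sigma$. So it gives acceptable spheres for every $y\in(0,11/30]$.

**Linear case.** For $K=0$, condition (A) reduces to $G>1/5$. A sphere with $y\le11/30$ is thus acceptable if and only if $1/5<G<1$. This includes the MIT bag model, $G=1/3$.

Our results also account for the nonzero complexity found in [16]. In the notation of that paper, $v_c=q(1+1/n+\hat G)$, which is at most $2/15$ for every complexity curve plotted there. By (7), no seed could give an acceptable model of zero complexity with those parameters. We also note that $dM/d\rho_c$ is computed in [16] at fixed $R$, so that $D$ varies. In Section 5.5 the equation of state is held fixed.

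In summary, for the polytropes (1) with $K,G\ge0$ not both zero:

- Bounded spheres of zero complexity exist if and only if $D<0$, whatever the index.
- They can be acceptable only if $v_c>1/5$, and this constant cannot be increased.
- For every index, there are acceptable ones of every compactness up to $11/30$.

## 7 Other models

The theorem concerns general equations of state, so it also covers polytropes written in terms of the baryonic density $\rho_0$. These were left as a possible extension in [16]. Without the linear term, and with the thermodynamic relation used there,

$$P_r=K\rho_0^{1+1/n}+D,\qquad \rho=\rho_0+nK\rho_0^{1+1/n}-D,$$

where $K>0$ and, by (6), $D<0$. Setting $\theta=(1+1/n)K\rho_0^{1/n}$, we find

$$v=\frac{\theta}{1+n\theta}<\frac1n,\qquad 0<\frac\rho v\frac{dv}{d\rho}=\frac{\rho}{\rho+P_r}\,\frac1{n(1+n\theta)}<\frac1n .$$

A unique bounded sphere of zero complexity exists for every $n>0$ and every central density.

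If $n\ge5$, then $v_c<1/5$, and none of these spheres is acceptable. If $n<5$, we can choose $D$ so that $1/5<v_\Sigma<1$. For $\rho_c$ near $\rho_\Sigma$, condition (A) then holds and $y$ is small, so the theorem applies. Hence *this family contains acceptable spheres of zero complexity if and only if $n<5$*.

For $1\le n<5$ and $\theta_\Sigma\ge1/(5-n)$, both $v<1$ and (B) hold at all densities. Every $y\in(0,11/30]$ is then attained by an acceptable sphere.

## 8 Conclusions

The 2-step GD reaches every regular polytrope, so the seed can be selected by requiring the final complexity to vanish. The resulting problem has a unique bounded solution precisely when the surface density is positive. For every index in (1), we obtained polytropes that satisfy all seven acceptability conditions up to $M/R=11/30$, and the first six up to $3/8$. Both values lie beyond the limit $1/3$ of the model in [16] and the limit for causal perfect fluids in [18].

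The solutions are defined by (9) and (12), and are convergent power series near the centre. We do not have elementary expressions for them, and the proofs do not need any. The threshold $1/5$ is sharp, but we do not claim that $11/30$ or $3/8$ is optimal. Conditions 6 and 7 are the customary static criteria, and they do not by themselves prove dynamical stability. That question requires a law for the tangential pressure away from equilibrium.

## Appendix A Physical acceptability conditions

We use the conditions of [16]:

1. $\rho$, $P_r$ and $P_t$ are finite and positive for $r<R$.
2. $\rho$, $P_r$ and $P_t$ decrease outwards.
3. The dominant energy condition holds: $P_r\le\rho$ and $P_t\le\rho$.
4. The sound speeds satisfy $0<v<1$ and $0<v_t<1$ on $[0,R]$, with central values understood as limits.
5. $\Delta(0)=0$, and $\Delta>0$ for $r>0$.
6. The adiabatic index satisfies $(\rho+P_r)v/P_r\ge4/3$.
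7. The Harrison–Zeldovich–Novikov condition $dM/d\rho_c\ge0$ holds, here at fixed equation of state.
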